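# Néron blowups without regularity: flatness, the exceptional divisor, and torsors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayeux, Richarz and Romagny proved that the Néron blowup of a flat, finitely presented group scheme in a flat, regularly immersed subgroup $H$ is flat, and they described its exceptional divisor locally. We remove the regularity hypothesis by means of a canonical crossed homomorphism $\kappa$ from $H$ to an obstruction space. The blowup is flat if $\kappa$ is fibrewise dominant. A purity theorem gives the converse under a generic hypothesis, which always holds if the divisor is flat over $\mathbb Z$. Torsors under the blowup are the same as torsors with level structure exactly when $\kappa$ is fibrewise surjective. We also describe the exceptional divisor globally, identify the conjugation action, and classify all splittings.

## 1. Introduction

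Let $S$ be a scheme and $j:S_0\hookrightarrow S$ an effective Cartier divisor with ideal $\mathcal J$. Put $U=S\setminus S_0$. For an $S$-scheme $T$, put $T_0=T\times_SS_0$ and let $\mathcal J_T$ be the pullback of the line bundle $\mathcal J$. Call $T$ *admissible* if $T_0$ is an effective Cartier divisor on $T$. We abbreviate "locally of finite presentation" to *lfp*.

Throughout, $G$ is a flat $S$-group scheme and $H\subset G_0$ is a closed subgroup scheme, flat over $S_0$. The *Néron blowup* $\mathcal G\to G$ is the admissible scheme such that
$$\mathcal G(T)=\{g\in G(T): g|_{T_0}\in H(T_0)\}$$
for all admissible $T$. If $\mathcal G$ is flat over $S$, it is a group scheme.

### Previously known results

The main theorem of [MRR] proves the following when $G$ is lfp and **$H\subset G_0$ is a regular immersion** (Theorems 3.2 and 3.5 there).

* $\mathcal G$ is flat and lfp. It is smooth if $G$ and $H$ are smooth, and $\mathcal G_0$ has connected fibres if $H$ has.
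* *Locally on $S_0$* there is an exact sequence $1\to V\to\mathcal G_0\to H\to1$, where $V$ is a vector bundle. If $H$ lifts to a flat subgroup of $G$, the sequence is global, canonical and split.

Without regularity, [MRR] proves flatness only when the local rings of $S$ are valuation rings. For smooth $G$ and $H$, it identifies $\mathcal G$-torsors with $G$-torsors with level structure (Proposition 4.7). In Remark 3.6 the authors report, on the evidence of examples, that $H$ acts on $V$ by the adjoint representation.

For affine groups of finite type over a discrete valuation ring, with regularly immersed centre, the exact sequence and the action are due to Waterhouse–Weisfeiler [WW] and Duong–Hai–dos Santos [DHS, Theorem 2.4, Proposition 2.7]. Over a general base, the survey [DMS, Theorem 3.5] retains the regularity hypothesis and the local statement. The multi-centred theory of [M] does not extend this description of the exceptional divisor. Hekking–Khan–Rydh [HKR] construct derived blowups with arbitrary centres; the questions below concern the classical scheme $\mathcal G$.

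### New results

Let $\mathbb L$ denote the cotangent complex, $\mathcal C$ the conormal sheaf, and $e$ the unit section. For an affine $S_0$-scheme $T$, set
$$V(T)=\operatorname{Hom}_T(e^*\mathcal C_{H/G_0},\mathcal J_T),\qquad W(T)=\operatorname{Ext}^2_T(Le^*\mathbb L_{H/G_0},\mathcal J_T).$$
Conjugation induces linear actions $\operatorname{Ad}$ of $H$ on $V$ and $W$. For a regular immersion, $W=0$ and $V$ is the vector bundle of [MRR].

**Theorem A (structure).** *No finiteness hypothesis is made.*

1. *There is a canonical $S$-group scheme $G^\natural$, affine over $G$, whose formation commutes with admissible base change. It contains $\mathcal G$ as a closed subscheme and has the same points on admissible schemes.*
2. *There is a canonical map $\kappa:H\to W$ with $\kappa(hh')=\operatorname{Ad}(h')^{-1}\kappa(h)+\kappa(h')$. For every affine $S_0$-scheme $T$ there is a canonical exact sequence*
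$$1\to V(T)\to G^\natural(T)\to H(T)\xrightarrow{\ \kappa\ }W(T).$$
*The conjugation action of $G^\natural_0$ on $V$ is given by $\operatorname{Ad}$.*
3. *Homomorphic sections of $G^\natural_0\to H$ correspond bijectively to closed subgroups of $G\times_S2S_0$ that are flat over $2S_0=V(\mathcal J^2)$ and restrict to $H$.*
4. *If $H\subset G_0$ is a regular immersion, then $\mathcal G=G^\natural$ is flat, and there is a global canonical exact sequence $1\to V\to\mathcal G_0\to H\to1$. The action of $H$ on $V$ is $\operatorname{Ad}$. The sequence splits if and only if $H$ lifts to a flat closed subgroup over $2S_0$.*

Now assume that $G\to S$ and $H\to S_0$ are lfp. For $s\in S_0$, the fibres $V_s$ and $W_s$ are finite-dimensional vector spaces, and
$$\dim V_s-\dim W_s=\dim G_s-\dim H_s.\tag{1}$$
We view them as affine spaces, so that $\kappa_s:H_s\to W_s$ is a morphism of $k(s)$-schemes. Put
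$$K_s=\kappa_s^{-1}(0),\qquad \Sigma=\{s\in S_0:\kappa_s\text{ is not flat}\}.$$
If $H_s$ is of finite type, then $\kappa_s$ is flat if and only if it is dominant (Lemma 6.1).

**Theorem B (flatness).** *Let $G$ and $H$ be flat and lfp.*

1. *The set $\Sigma$ is closed. Over $S\setminus\Sigma$, we have $\mathcal G=G^\natural$, and this group scheme is flat and lfp. For $s\in S_0\setminus\Sigma$ there is an exact sequence $1\to V_s\to\mathcal G_s\to K_s\to1$. For such $s$, the fibre $\mathcal G_s$ is connected if and only if $K_s$ is, and smooth if and only if $\kappa_s$ is.*
2. *(Purity.) If $\mathcal G$ is flat over $S$, then $\Sigma$ is, locally on $S$, the support of an effective Cartier divisor.*
3. *Assume one of the following:*
   * *(a) $S_0$ is flat over $\mathbb Z$;*
   * *(b) $S_0\setminus\Sigma$ is schematically dense in $S_0$;*
   * *(c) $S$ is locally noetherian and $\Sigma$ contains no generic point $\eta$ of $S_0$. This holds if each $H_\eta\subset G_\eta$ is a regular immersion.*

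   *Then $\mathcal G$ is flat **if and only if** every $\kappa_s$ is flat. It is smooth **if and only if** $G_U$ and every $\kappa_s$ are smooth.*

A *level structure* over an admissible $T$ is a pair $(E,F)$, where $E$ is a right fppf $G$-torsor on $T$ and $F\subset E_0$ is a reduction to an $H$-torsor. Call it *locally trivial* if it is isomorphic to $(G,H)$ fppf-locally on $T$.

**Theorem C (torsors).** *Let $G$ and $H$ be flat and lfp, with $S$ arbitrary.*

1. *Every $\kappa_s$ is flat if and only if local triviality is an open condition. This means that for each level structure over an admissible $T$ there is an open $T^\circ\subset T$ such that its pullback to an admissible $T'$ is locally trivial exactly when $T'\to T$ factors through $T^\circ$.*
2. *The following are equivalent:*
   * *(a) every $\kappa_s$ is surjective;*
   * *(b) $\mathcal G$ is flat, and for every admissible $T$ the natural functor from $\mathcal G$-torsors on $T$ to level structures is an equivalence;*
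   * *(c) $G\to j_*(G_0/H)$ is surjective on the small syntomic site of $S$.*

Condition (c) is asserted for all flat lfp $G$ and $H$ in [MRR, §3.4, Lemma 3.7]. That assertion is false (Example 8.3), and Theorem C gives its exact range of validity. The applications in [MRR] use only the smooth case and are unaffected.

Theorem B does not decide flatness in every case: it leaves open, for instance, the case $\Sigma=S_0$. Example 8.5 shows that in that case no criterion can depend only on a fixed infinitesimal neighbourhood of $S_0$.

## 2. Standard facts

A morphism is *syntomic* if it is flat and lfp and its fibres are local complete intersections.

**(F1)** A flat lfp group scheme is syntomic [SGA3, VII$_B$, 5.5.1]. Its fibres are equidimensional, and their dimension is locally constant on the base.

**(F2)** Let $M\to S$ be smooth of relative dimension $n$, let $Y\subset M$ be closed, and let $y\in Y$ lie over $s$. If $Y\to S$ is syntomic, its ideal is generated near $y$ by a Koszul-regular sequence of length $n-\dim_yY_s$, which stays Koszul-regular after base change on $S$. Conversely, if the ideal has $c$ generators and $\dim_yY_s\le n-c$, then $Y\to S$ is syntomic near $y$. See [EGA, 11.3.8, §§19.2–19.3] and [St, 00SW].

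**(F3)** The cotangent complex has functorial transitivity triangles. It satisfies base change and the Künneth formula for Tor-independent squares. For a closed immersion with ideal $I$, it lies in degrees $\le-1$ and has $H^{-1}=I/I^2$. For a Koszul-regular immersion it equals $I/I^2[1]$. See [I, Chapters II–III].

**(F4)** A flat morphism, locally of finite type, which is lfp over a retrocompact schematically dense open of the base, is lfp. This follows from the work of Raynaud–Gruson; see [St, 081P].

**(F5)** If $t,g_1,\dots,g_m$ is a regular sequence in a ring $B$ and generates $I$, then $B[I/t]=B[y_1,\dots,y_m]/(ty_i-g_i)$ [St, 0BIQ].

## 3. The linear dilatation

A *pair* $(X,Z)$ consists of a flat $S$-scheme $X$ and a closed subscheme $Z\subset X_0$ that is flat over $S_0$. A morphism of pairs is an $S$-morphism carrying $Z$ into $Z'$. The product of two pairs is $(X\times_SX',Z\times_{S_0}Z')$, and $(G,H)$ is a group object among pairs.

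In local arguments we write $S=\operatorname{Spec}R$, $\mathcal J=(t)$, $X=\operatorname{Spec}B$ and $Z=\operatorname{Spec}C$, with $C=B/I$.

Let $\mathcal I$ be the ideal of $Z$ in $X$. Let $\varrho$ be the section of $\mathcal I\otimes\mathcal J_X^{-1}$ given by $\mathcal J_X\subset\mathcal I$. Define
$$X^\natural=(X,Z)^\natural=\operatorname{Spec}_X\big(\operatorname{Sym}(\mathcal I\otimes\mathcal J_X^{-1})/(\varrho-1)\big).$$
This is the presentation of the dilatation in [MRR, §2.2], with the symmetric algebra in place of the Rees algebra. Such a replacement is familiar from derived blowups (compare [HKR]), but we use no derived schemes.

Locally $X^\natural=\operatorname{Spec}B^\natural$, where $B^\natural=\operatorname{Sym}_B(I)/([t]-1)$. A point with values in an $R$-algebra $A$ is a pair
$$(x,\varphi),\qquad x:B\to A,\quad \varphi:I\to A\ \ B\text{-linear},\quad \varphi(t)=1.$$
For $f\in I$ we have $x(f)=\varphi(tf)=t\varphi(f)$. Thus $X_0^\natural\to X_0$ factors through $Z$. The construction is functorial in the pair.

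We have $B^\natural[1/t]=B[1/t]$, and the image of $B^\natural$ in this ring is $B[I/t]$. Hence the usual dilatation is the closed subscheme of $X^\natural$ defined by the $t$-power torsion. The two schemes have the same admissible points, and they coincide if $X^\natural$ is flat over $S$.

**Lemma 3.1.** *The functor $(X,Z)\mapsto X^\natural$ commutes with admissible base change and with finite products.*

*Proof.* Suppose that $t$ is a nonzerodivisor in the $R$-algebra $R'$. Then
$$\operatorname{Tor}_i^R(C,R')=\operatorname{Tor}_i^{R/t}(C,R'/t)=0\qquad(i>0).$$
So $I\otimes_RR'$ is the ideal of the base change of $Z$. This proves the first claim.

Clearly $(S,S_0)^\natural=S$. For a product of two pairs, put $B''=B\otimes_RB'$. By flatness, $I_1=I\otimes_RB'$ and $I_2=B\otimes_RI'$ are ideals of $B''$. The ideal of $Z\times Z'$ is $I_1+I_2$. We claim that
$$I_1\cap I_2=tB''+I_1I_2.$$
Write bars for images modulo $t$, and take tensor products over $R/t$. The map $\bar I\otimes C'\to\bar B\otimes C'$ is injective, because $C'$ is flat. So an element of $\bar I\otimes\bar B'$ that vanishes in $\bar B\otimes C'$ comes from $\bar I\otimes\bar I'$. This proves the claim.

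Let $(x,\varphi)$ and $(x',\varphi')$ be $A$-points of $X^\natural$ and $X'^\natural$. Extend $\varphi$ and $\varphi'$ to $B''$-linear maps on $I_1$ and $I_2$. Both extensions send $t$ to $1$. Both send $f\otimes f'$, for $f\in I$ and $f'\in I'$, to $t\varphi(f)\varphi'(f')$. They therefore agree on $I_1\cap I_2$ and glue uniquely to a map on $I_1+I_2$. This is inverse to $(X\times X')^\natural\to X^\natural\times X'^\natural$. ∎

In particular $G^\natural$ is a group scheme. This proves **Theorem A(1)**.

Call a closed subscheme of $X\times_S2S_0$ a *lift* of $Z$ if it is flat over $2S_0$ and restricts to $Z$.

**Lemma 3.2.** *Sections $\sigma$ of $X_0^\natural\to Z$ correspond bijectively to lifts $Z_\sigma$ of $Z$. For a morphism of pairs $\alpha:(X,Z)\to(X',Z')$ and sections $\sigma,\sigma'$, we have $\alpha^\natural\circ\sigma=\sigma'\circ\alpha|_Z$ if and only if $\alpha$ carries $Z_\sigma$ into $Z'_{\sigma'}$.*

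*Proof.* Work locally. A section is a $B$-linear map $\varphi:I\to C$ with $\varphi(t)=1$. By the local flatness criterion, a lift is an ideal $\mathfrak k\ni t^2$ such that $\mathfrak k+tB=I$ and multiplication by $t$ is an isomorphism $C\to I/\mathfrak k$.

Given $\varphi$, take $\mathfrak k=\ker\varphi$. Given $\mathfrak k$, take $\varphi:I\to I/\mathfrak k\cong C$. These constructions are mutually inverse and globalize.

The equality $\alpha^\natural\circ\sigma=\sigma'\circ\alpha|_Z$ says that $\varphi\circ\alpha^\sharp=\alpha^\sharp\circ\varphi'$ on $I'$. The two maps agree on $t$, and $I'=\mathfrak k'+tB'$. So they are equal exactly when $\alpha^\sharp(\mathfrak k')\subset\mathfrak k$. ∎

**Proof of Theorem A(3).** Apply Lemma 3.2 to the two projections. It shows that $\sigma\times\sigma$ corresponds to the lift $H_\sigma\times H_\sigma$. Now apply it to the multiplication, the inverse and the unit. It shows that $\sigma$ is a homomorphism exactly when $H_\sigma$ is a subgroup. ∎

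## 4. The obstruction cocycle

Let $T$ be an affine $S_0$-scheme. For a closed immersion $Z\subset Y$ of flat $T$-schemes and a section $z\in Z(T)$, put
$$D^i(z)=\operatorname{Ext}^i_T(Lz^*\mathbb L_{Z/Y},\mathcal J_T).$$
This is a covariant functor of the triple $(Y,Z,z)$. By flatness and the Künneth formula, it preserves finite products. Consequently, for a morphism $\alpha$ out of a product of two triples,
$$\alpha_*(w,w')=\alpha(-,z')_*w+\alpha(z,-)_*w'.\tag{2}$$

For a pair $(X,Z)$ and $z\in Z(T)$, we apply this to $(X_T,Z_T,z)$. By base change, $Lz^*\mathbb L_{Z_T/X_T}=Lz^*\mathbb L_{Z/X_0}$. Since $X$ is flat, $\mathbb L_{X_0/X}=\mathcal J_{X_0}[1]$. The transitivity triangle of $Z\to X_0\to X$ therefore gives an exact sequence
$$0\to D^1(z)\to\operatorname{Hom}(z^*\mathcal I,\mathcal J_T)\to\operatorname{Hom}(\mathcal J_T,\mathcal J_T)\xrightarrow{\ \partial\ }D^2(z).\tag{3}$$
It is natural in $T$ and in the pair. It is also compatible with admissible base change, by the Tor vanishing in Lemma 3.1.

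Put $o(z)=\partial(\mathrm{id})$. The fibre of $X^\natural(T)\to Z(T)$ over $z$ is the preimage of $\mathrm{id}$ in (3). This proves:

**Lemma 4.1.** *That fibre is nonempty if and only if $o(z)=0$, and it is then a torsor under $D^1(z)$. For a morphism of pairs $\alpha$,*
$$\alpha_*o(z)=o(\alpha z),\qquad \alpha^\natural(\xi+v)=\alpha^\natural(\xi)+\alpha_*v.$$

A *coset* is a closed subscheme $F\subset G_0$ which, fppf-locally on $S_0$, has the form $gH$. Cosets are the sections of the fppf sheaf $G_0/H$. For a coset $F$, $(G,F)$ is a pair.

For $z\in F(T)$, left translation is an isomorphism $l_z:(G_T,H_T,e)\to(G_T,F_T,z)$. It identifies $V(T)$ with $D^1(z)$ and $W(T)$ with $D^2(z)$. Define
$$\kappa_F(z)=(l_z)_*^{-1}o(z)\in W(T),\qquad \kappa=\kappa_H.$$

**Lemma 4.2.** *For $z\in F(T)$ and $h\in H(T)$,*
$$\kappa_F(zh)=\operatorname{Ad}(h)^{-1}\kappa_F(z)+\kappa(h).\tag{4}$$

*Proof.* Multiplication is a morphism of pairs $(G,F)\times(G,H)\to(G,F)$. Naturality for the projections gives $o(z,h)=(o(z),o(h))$. Write $r_h$ for right translation. By (2),
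$$o(zh)=(r_h)_*o(z)+(l_z)_*o(h).$$
Apply $(l_{zh})_*^{-1}$. The map $l_{zh}^{-1}r_hl_z$ is conjugation by $h^{-1}$, and $l_{zh}^{-1}l_z=l_h^{-1}$. This gives (4). ∎

**Proof of Theorem A(2).** The cocycle identity is (4) with $F=H$. By Lemma 4.1, the image of $G^\natural(T)\to H(T)$ is $\kappa^{-1}(0)$. The kernel consists of the translates $1+v$ of the unit, for $v\in V(T)$.

Apply Lemma 4.1 and (2) to the multiplication at $(e,e)$. This gives $(1+v)(1+v')=1+(v+v')$, so the kernel is $V(T)$ as a group.

Finally let $c(g,x)=gxg^{-1}$, and let $\gamma\in G^\natural(T)$ lie over $h$. Then
$$\gamma(1+v)\gamma^{-1}=c^\natural\big((\gamma,1)+(0,v)\big)=1+c_*(0,v)=1+\operatorname{Ad}(h)v.\qquad∎$$

**Proof of Theorem A(4).** Near a point of $H$, the ideal $I$ is generated by a regular sequence $t,g_1,\dots,g_m$. By (F5), the surjections
$$B[y]/(ty_i-g_i)\to B^\natural\to B[I/t]$$
are isomorphisms. Over $G\setminus H$, both $\mathcal G$ and $G^\natural$ equal $G_U$. Hence $\mathcal G=G^\natural$, and $\mathcal G_0\to H$ is Zariski-locally an affine space. Parts (2) and (3) now give everything except flatness.

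Locally, $N=B^\natural$ has no $t$-torsion, $N[1/t]$ is flat over $R[1/t]$, and $N/t$ is flat over $R/t$. A standard argument shows that $N$ is flat, as follows. If $tL=0$, then $\operatorname{Tor}^R_i(N,L)=\operatorname{Tor}_i^{R/t}(N/t,L)=0$ for $i>0$. By extensions and direct limits, the same holds for every $t$-power torsion module $L$. If $L$ has no $t$-torsion, the sequence
$$0\to L\to L[1/t]\to L[1/t]/L\to0$$
then gives $\operatorname{Tor}^R_1(N,L)=0$. Every module is an extension of modules of these two kinds. ∎

## 5. Local equations

Let $(X,Z)$ be a pair with $X\to S$ and $Z\to S_0$ syntomic. By (F2), near any point of $Z$ there is a *chart*
$$B=P/(f_1,\dots,f_r),\qquad C=P/(t,g_1,\dots,g_m).$$
Here $M=\operatorname{Spec}P$ is smooth over $R$ of relative dimension $n$, and the sequences $(t,f)$ and $(t,g)$ are Koszul-regular. In the chart, $X$ and $Z$ have relative dimensions $n-r$ and $n-m$. Write
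$$f=ta+bg,$$
where $a\in P^r$ and $b$ is an $r\times m$ matrix over $P$.

**Lemma 5.1.** *In a chart the following hold.*

1. *$B^\natural=P[y_1,\dots,y_m]/(ty-g,\ a+by)$, with $m+r$ equations.*
2. *For an $R/t$-algebra $A$ and a point $z:C\to A$, there is an exact sequence*
$$0\to D^1(z)\to A^m\xrightarrow{\ b(z)\ }A^r\xrightarrow{\ w\mapsto[w]\ }D^2(z)\to0,$$
*and $o(z)=-[a(z)]$. The map $w\mapsto[w]$ depends only on $z$, the inclusions $Z_A\subset X_A\subset M_A$, and the equations $f$.*

*Proof.* (1) The $P$-module $I=(t,g)/(f)$ has generators $[t]$ and $[g_i]$. Its relations are the Koszul relations and $a[t]+b[g]=0$. Set $[t]=1$ and $[g_i]=y_i$. Then $B^\natural$ is the quotient of $P[y]$ by
$$f,\qquad ty-g,\qquad g_iy_l-g_ly_i,\qquad a+by.$$
The first and third families lie in the ideal generated by the other two.

(2) The conormal modules of $Z$ and $X_0$ in $M$ have bases $(t,g)$ and $(t,f)$. So the triangle of $Z\to X_0\to M$ gives an exact sequence
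$$0\to D^1(z)\to A\oplus A^m\to A\oplus A^r\xrightarrow{\ \partial'\ }D^2(z)\to0,$$
whose middle map is $(c,y)\mapsto(c,\ ca(z)+b(z)y)$.

In the same way, the triangle of $Z\to X_0\to M_0$ gives the sequence in the statement. By base change it can be computed over $A$, which proves the last assertion.

Naturality for $M_0\to M$ gives $[w]=\partial'(0,w)$. Naturality for $X\to M$ gives $o(z)=\partial'(1,0)$. Since $\partial'(1,a(z))=0$, we get $o(z)=-[a(z)]$. ∎

**Corollary 5.2.** *The morphism $X^\natural\to S$ is lfp. Let $\xi\in X^\natural$ lie over $z\in Z$ and $s\in S_0$. If $\dim_\xi X^\natural_s\le\dim_zX_s$, then $X^\natural\to S$ is syntomic near $\xi$.*

*Proof.* Over $X\setminus Z$, the scheme $X^\natural$ equals $X_U$. In a chart it is cut out by $m+r$ equations in $M\times\mathbb A^m$. Since $(n+m)-(m+r)=\dim_zX_s$, (F2) applies. ∎

From now on $G$ and $H$ are flat and lfp. By (F1), this section applies to $(G,F)$ for every coset $F$.

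Apply Lemma 5.1(2) at $e(s)$. It shows that $V(A)=V_s\otimes A$ and $W(A)=W_s\otimes A$ for all $k(s)$-algebras $A$. It also gives $\dim V_s-\dim W_s=m-r$, which is formula (1).

By Yoneda's lemma, $\kappa_F$ defines a morphism $F_s\to W_s$. Lemma 4.1 then shows:

$$(G,F)^\natural_s\ \text{ is a Zariski-locally trivial $V_s$-torsor over }\ \kappa_F^{-1}(0)\subset F_s.\tag{5}$$

## 6. Flatness and purity

**Lemma 6.1.** *For $s\in S_0$ we have $\dim G^\natural_s\ge\dim G_s$. The following are equivalent:*

* *(i) $\kappa_s$ is flat;*
* *(ii) the image of $\kappa_s$ contains the generic point of $W_s$;*
* *(iii) $\dim G_s^\natural=\dim G_s$.*

*Proof.* By (4), $K_s$ is a subgroup of $H_s$, and the nonempty geometric fibres of $\kappa_s$ are translates of $K_s$. By (5) and (1),
$$\dim G_s^\natural-\dim G_s=\dim K_s-(\dim H_s-\dim W_s).$$
This is nonnegative, because $K_s$ is cut out in $H_s$ by $\dim W_s$ equations.

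A flat lfp morphism is open, so (i) implies (ii). If (ii) holds, the generic fibre has dimension $\dim H_s-\dim W_s$, which gives (iii). If (iii) holds, every nonempty fibre has that dimension. The source is Cohen–Macaulay by (F1) and the target is regular, so $\kappa_s$ is flat. ∎

**Proof of Theorem B(1).** By Lemma 6.1, $\Sigma$ is the set of $s\in S$ with $\dim G^\natural_s>\dim G_s$. It is closed by (F1) and semicontinuity of fibre dimension along the unit section.

By Corollary 5.2, $G^\natural$ is syntomic over $S\setminus\Sigma$. It therefore equals $\mathcal G$ there. The exact sequence follows from Theorem A(2). By (5), $\mathcal G_s$ is connected, or smooth, exactly when $K_s$ is. Finally, the flat morphism $\kappa_s$ is smooth exactly when $K_s$ is smooth. ∎

**Proof of Theorem B(2).** Suppose that $\mathcal G$ is flat. It is closed in $G^\natural$, hence locally of finite type, and it equals $G$ over $U$. By (F4) it is lfp. As it is a group scheme, it is syntomic by (F1). Its fibre dimension agrees with that of $G$ on the dense open $U$, and so everywhere.

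Fix $s\in S_0$ and a chart for $(G,H)$ at $e(s)$. Over this chart we have closed immersions
$$\mathcal G\subset G^\natural\subset M\times\mathbb A^m.$$
Put $c=m+r$. By Lemma 5.1, $G^\natural$ has $c$ equations $\psi_1,\dots,\psi_c$. By (F2), on an affine neighbourhood of the unit point over $s$, the ideal of $\mathcal G$ is generated by a Koszul-regular sequence $\phi_1,\dots,\phi_c$ of the *same* length. Write $\psi=\Delta\phi$ with a square matrix $\Delta$.

Shrink $S=\operatorname{Spec}R$ so that the unit section lands in this neighbourhood. Let $d\in R$ be the restriction of $\det\Delta$ to the unit section.

The $\phi_i$ form a basis of the conormal module of $\mathcal G$. By Nakayama's lemma, $d(s')\ne0$ if and only if $\mathcal G=G^\natural$ near the unit point over $s'$. This equality holds for $s'\notin\Sigma$, by part (1). It fails for $s'\in\Sigma$, since then
$$\dim G^\natural_{s'}>\dim G_{s'}=\dim\mathcal G_{s'}.$$
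Hence $\Sigma=V(d)$ as sets.

In particular, $d$ is a unit in $R[1/t]$. So $dd'=t^N$ for some $d'\in R$ and some $N$, and $d$ is a nonzerodivisor. ∎

**Proof of Theorem B(3).** By part (1), it suffices to show that $\Sigma=\emptyset$ when $\mathcal G$ is flat. We work locally with the element $d$ just constructed.

In case (b), the map $R/t\to(R/t)[1/d]$ is injective. So $d$ is a nonzerodivisor on $R/t$, and hence on $R/t^N$. From $dd'=t^N$ we get $d'=t^Nd''$, and then $dd''=1$. Thus $\Sigma=\emptyset$.

In case (a), let $s\in S_0$ have residue characteristic zero. Then $G_s$ is smooth by Cartier's theorem. So there is a chart at $e(s)$ with $r=0$, and $W_s=0$. Thus $S_0\setminus\Sigma$ contains every point of characteristic zero. Since $R/t$ injects into $(R/t)\otimes\mathbb Q$, condition (b) holds.

In case (c), a minimal prime over $d$ has height one, by Krull's principal ideal theorem. It contains the nonzerodivisor $t$, so it is a generic point of $S_0$. By hypothesis there is no such prime. For the last sentence of (c), note that a regular immersion $H_\eta\subset G_\eta$ has $W_\eta=0$ by (F3). ∎

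**Corollary 6.2.** *Let $S_0$ be flat over $\mathbb Z$, and let $G$ be flat, lfp and separated. The Néron blowup of $G$ in the trivial subgroup is flat if and only if $G_0\to S_0$ is smooth.*

*Proof.* Here $\kappa_s$ is flat exactly when $W_s=0$. By (1), this means $\dim\operatorname{Lie}G_s=\dim G_s$. ∎

## 7. Torsors

On admissible schemes, the automorphisms of the trivial level structure $(G,H)$ are the left translations by points of $\mathcal G$. Flat schemes over an admissible scheme are admissible. Hence, when $\mathcal G$ is flat, descent identifies $\mathcal G$-torsors on an admissible $T$ with the *locally trivial* level structures. The question is which level structures are locally trivial.

Let $T$ be admissible and let $F\subset G_{T_0}$ be a coset. Put
$$Y_F=(G_T,F)^\natural.$$
For admissible $T'\to T$, the set $Y_F(T')$ consists of the $g\in G(T')$ with $g|_{T'_0}\in F(T'_0)$. These are the trivializations of $(G,F)$ over $T'$.

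**Lemma 7.1.** *Let $\tau\in T_0(\Omega)$ be a geometric point over $s$, and let $z\in F_\tau(\Omega)$. The fibre $(Y_F)_\tau$ is nonempty if and only if $\kappa_F(z)\in\kappa(H_s(\Omega))$. In that case its dimension is $\dim G^\natural_s$.*

*Proof.* By (4) and (5), the fibre is nonempty exactly when $\kappa_F(z)=-\operatorname{Ad}(h)\kappa(h)$ for some $h\in H_s(\Omega)$. By (4), the right side equals $\kappa(h^{-1})$.

If the fibre is nonempty, we may choose $z$ with $\kappa_F(z)=0$. Then $\kappa_F^{-1}(0)=zK_s$, and (5) gives the dimension. ∎

For the converse implications we need a family in which every obstruction occurs.

**Lemma 7.2.** *Fix $s\in S_0$ and a chart for $(G,H)$ at $e(s)$. Put*
$$T=\operatorname{Spec}P[u_1,\dots,u_r]/(f-tu).$$
*The projection $x:T\to M$ induces $x_0:T_0\to G_0$; put $F=x_0H$. Then $T\to S$ is syntomic. For an algebraically closed field $\Omega\supset k(s)$ and $w\in\Omega^r$, the fibre of $Y_F$ at $\tau=(e,w)$ is nonempty if and only if $-[w]\in\kappa(H_s(\Omega))$.*

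*Proof.* Over $U$, the scheme $T$ is isomorphic to $M_U$. Over $S_0$, it is $\operatorname{Spec}(B/t)\times\mathbb A^r$. So its nonempty fibres have dimension $n$, and (F2) shows that it is syntomic.

We have $F_\tau=H_\Omega$. Choose a chart for $(G_T,F)$ at the point $(\tau,e)$, using an open subset of $M_T$ and the same equations $f$. Let $(t,g')$ be the equations of $F$. Shrink $T$ around $\tau$ so that the section $x$ of $M_T$ lands in this chart.

Since $x_0$ is a section of $F$, each $g'_i(x)$ is divisible by $t$. We may therefore replace $g'_i$ by $g'_i-g'_i(x)$ and assume $g'(x)=0$. Write $f=ta'+b'g'$ and evaluate along $x$. This gives $tu=ta'(x)$, so $a'(x)=u$.

By Lemma 5.1(2), we have $\kappa_F(e)=-[w]$ at $\tau$. The map $w\mapsto[w]$ is that of the original chart, because the inclusions $H_\Omega\subset G_\Omega\subset M_\Omega$ near $e$ and the equations $f$ are the same. Now apply Lemma 7.1. ∎

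**Proof of Theorem C(1).** Suppose that every $\kappa_s$ is flat. First consider a level structure of the form $(G_T,F)$. By Lemmas 6.1 and 7.1 and Corollary 5.2, the morphism $Y_F\to T$ is syntomic. Let $T^\circ$ be its image, which is open.

If the level structure is locally trivial over $T'$, then an fppf cover of $T'$ maps to $Y_F$, so $T'$ maps into $T^\circ$. Conversely, if $T'$ maps into $T^\circ$, then $Y_F\times_TT'\to T'$ is a trivializing syntomic cover.

For a general $(E,F)$, choose an fppf cover $\tilde T\to T$ that trivializes $E$. By its defining property, the open set $\tilde T^\circ$ has equal preimages under the two projections from $\tilde T\times_T\tilde T$. It therefore descends to the required open subset of $T$.

Conversely, suppose that local triviality is open. Take the family of Lemma 7.2, after shrinking $S$ so that $e$ lands in the chart. Along the section $(e,0):S\to T$, the coset $F$ pulls back to $H$. So $T^\circ$ meets $\{e(s)\}\times\mathbb A^r_{k(s)}$ and contains its generic point.

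The image of $Y_F$ contains $T^\circ$. The linear map $w\mapsto-[w]$ is surjective, so Lemma 7.2 shows that the image of $\kappa_s$ contains the generic point of $W_s$. By Lemma 6.1, $\kappa_s$ is flat. ∎

**Proof of Theorem C(2).** Assume (a). Every $\kappa_s$ is flat by Lemma 6.1, so $\mathcal G$ is flat and every $Y_F\to T$ is syntomic. By Lemma 7.1, $Y_F\to T$ is also surjective. Thus every coset lifts to $G$ after a syntomic cover, which is (c). It follows that every level structure is locally trivial, which gives (b).

Conversely, assume (b) or (c). Then $Y_F\to T$ is surjective for the family of Lemma 7.2. Hence $\kappa_s$ is surjective on $\Omega$-points for every algebraically closed $\Omega\supset k(s)$. This is (a). ∎

The next statement extends Corollary 2 of [MRR] to non-smooth groups.

**Corollary 7.3.** *Let $S$ be proper over a field $k$, for example a projective curve. Let $\operatorname{Bun}_{(G,H,S_0)}$ be the stack sending a $k$-scheme $Q$ to the level structures over $S\times_kQ$. If every $\kappa_s$ is flat, then*
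$$\operatorname{Bun}_{\mathcal G}\to\operatorname{Bun}_{(G,H,S_0)}$$
*is an open immersion. If every $\kappa_s$ is surjective, it is an isomorphism.*

*Proof.* The scheme $T=S\times_kQ$ is admissible. The locus in $Q$ where a level structure comes from a $\mathcal G$-torsor is the complement of the image of $T\setminus T^\circ$. That image is closed by properness. The last assertion is Theorem C(2). ∎

## 8. Examples

**8.1. A non-regular centre.** Let $S=\operatorname{Spec}\mathbb Z[t]$ and $S_0=V(t)$. Put
$$G=\{(x,w)\in\mathbb G_m\times\mathbb A^1:\ x^p=1+tw\},\qquad (x,w)(x',w')=(xx',\,w+w'+tww').$$
Then $G_0=\mu_p\times\mathbb G_a$. Take $H=\{x=1\}\cong\mathbb G_a$. Its conormal sheaf in $G_0$ is $\mathcal O_H/p$, so the immersion is not regular.

With $g=x-1$ we get $a=-w$ and $b|_H=p$. For a ring $A$, the sequence of Theorem A becomes
$$0\to\{y\in A:py=0\}\to A\xrightarrow{\ p\ }A\xrightarrow{\ \kappa\ }A/pA.$$
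Every $\kappa_s$ is smooth and surjective. So $\mathcal G$ is smooth, and its torsors are exactly the level structures. By Corollary 6.2, the blowup of the same $G$ in the trivial subgroup is not flat.

**8.2. Prescribing the cocycle.** Let $H$ be a smooth algebraic group over a field $k$ of characteristic $p$, and let $N$ be a finite-dimensional representation. Let $\operatorname{Fr}:N\to N^{(p)}$ be the Frobenius map. Let $c:H\to N^{(p)}$ satisfy $c(hh')=h'^{-1}c(h)+c(h')$. Over $k[t]$, put
$$G=\{(h,x)\in H\times N:\ \operatorname{Fr}(x)=t\,c(h)\},\qquad (h,x)(h',x')=(hh',\,h'^{-1}x+x').$$
This group is finite and flat over $H_{k[t]}$, and $G_0$ contains $H=\{x=0\}$. Here $a=-c$ and $b|_H=0$. Left translation by $H$ fixes the coordinates $x$, so $\kappa=c$.

* For $H=\mathbb G_m$, the standard representation and $c(h)=h^{-p}-1$, the map $\kappa$ is flat but not surjective. So $\mathcal G$ is flat, yet some level structures do not come from $\mathcal G$-torsors.
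* For $H=\mathbb G_a$, the trivial representation and $c(h)=h^p-h$, the group $\mathcal G$ is smooth. Its special fibre has $p$ components, although $H$ is connected.

**8.3. Failure of the syntomic exact sequence.** Take $G=\mu_p$ over $\mathbb Z_p$, with $t=p$ and $H=1$. By (1), $\dim W_s=1$, so $\kappa_s$ is not surjective.

Here is a direct check that $G\to j_*G_0$ is not surjective. Let $T=\operatorname{Spec}\mathbb Z_p[\pi]$ with $\pi^p=p$. Then $1+\pi\in\mu_p(T_0)$. Every fppf cover of $T$ has a point in the ring of integers of a finite extension of $\mathbb Q_p(\pi)$. A local lift would thus give a $p$-th root of unity $\zeta\equiv1+\pi\pmod p$. With $v(p)=1$, this forces $v(\zeta-1)=1/p$. But $v(\zeta-1)$ is $1/(p-1)$ or $\infty$.

**8.4. Splitting.** Take $G=\mathbb G_a$ and $H=\mathbb Z/p\subset\mathbb G_{a,\mathbb F_p}$.

Over $\mathbb Z_p$, with $t=p$, the extension of Theorem A(4) does not split. Indeed, a lift of $H$ would be étale, and would contain an element of $\mathbb Z/p^2$ congruent to $1$ modulo $p$ and killed by $p$.

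Over $\mathbb Z_p[\sqrt p]$, with $t=\sqrt p$, the extension splits, because $2S_0$ has characteristic $p$. Yet $H$ has no flat lift in $G$ over $S$, since $\mathbb G_a$ has no nontrivial finite subgroup in characteristic zero. So the sufficient condition for splitting in [MRR] is not necessary.

**8.5. The case $\Sigma=S_0$.** Let $S=\operatorname{Spec}\mathbb F_p[a,t]$ and $S_0=V(t)$. Fix $n\ge1$ and a power $q>n+1$ of $p$. Take $H=1$ and
$$G=\{x^q=\lambda x\}\subset\mathbb G_a,\qquad \lambda=0\ \text{ or }\ \lambda=t^na.$$
The two groups agree over $nS_0$, and both have $\Sigma=S_0$.

For $\lambda=0$, the blowup is $\{y^q=0\}$, which is flat. For $\lambda=t^na$, it is $\{t^{q-1-n}y^q=ay\}$, which is not flat, because its fibre dimension jumps at the origin. So the generic hypothesis in Theorem B(3) cannot be dropped. Without it, no fixed thickening $nS_0$ determines flatness.
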